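\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ol}{\overline}
\newcommand{\dbar}{\ol{\partial}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Equality in Payne's Inequality]{Equality in Payne's buckling inequality does not characterize the disk}
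\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the planar domains close to a disk on which Payne's inequality
$\lambda_{k+1}\leq\Lambda_k$ between Dirichlet and buckling eigenvalues is an equality.
In contrast to the classical case $k=1$, the disk is not the only extremal domain for
$k=3$: there is a real analytic curve of pairwise non-similar, strictly convex domains
with $\Lambda_2=\Lambda_3=\lambda_4=\lambda_5$. The proof rests on a conservation law
for a holomorphic analog of Schiffer's overdetermined problem.
\end{abstract}

\maketitle

{\scriptsize \tableofcontents}

\section{Introduction} \label{s1}

This paper is concerned with the following question: {\it If a connected planar domain
turns Payne's inequality between the eigenvalues of a fixed membrane and those of a
buckling plate into an equality, must it be a disk?}

To explain the question, let $\Omega\subset\bbR^2$ be nonempty, open, and bounded. Denote by
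$\lambda_1\leq\lambda_2\leq\cdots$ the eigenvalues of the Dirichlet problem
\begin{equation}
-\Delta u=\lambda u, \quad u\in H^1_0(\Omega),
\end{equation}
and by $\Lambda_1\leq\Lambda_2\leq\cdots$ those of the buckling problem
\begin{equation}
\Delta^2\psi=-\Lambda\Delta\psi, \quad \psi\in H^2_0(\Omega),
\end{equation}
both repeated according to multiplicity. Payne's conjecture asserts that
\begin{equation} \label{payne}
\lambda_{k+1}(\Omega)\leq\Lambda_k(\Omega), \quad k\in\bbN.
\end{equation}
The case $k=1$ is due to Payne \cite{Pa55}, with a gap in the argument closed by
Friedlander \cite{Fr04}. Levitin and Polterovich \cite{LP26} have recently proved
\eqref{payne} for all odd $k$. The case of even $k$ is open, and the analogous
statement fails on intervals, on flat cylinders, and on hemispheres (see Buoso and
Lotoreichik \cite{BL26} and the references given there).

On the unit disk $\bbD$ the Dirichlet eigenvalues are the numbers $j_{|m|,n}^2$ and the
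buckling eigenvalues are the numbers $j_{|m|+1,n}^2$, $m\in\bbZ$, $n\in\bbN$, where
$j_{m,n}$ is the $n$th positive zero of the Bessel function $J_m$. In particular,
\begin{equation} \label{disk}
\Lambda_1(\bbD)=\lambda_2(\bbD)=j_{1,1}^2, \quad \Lambda_3(\bbD)=\lambda_4(\bbD)=j_{2,1}^2.
\end{equation}
Thus, by \cite{Pa55} and \cite{LP26}, the disk minimizes both of the scale invariant
quotients $\Lambda_1/\lambda_2$ and $\Lambda_3/\lambda_4$.

There are good reasons to expect that it is the only connected minimizer. Equality for
$k=1$ leads to the overdetermined problem
\begin{equation} \label{schiffer}
(\Delta+\lambda)\psi=1, \quad \psi\in H^2_0(\Omega),
\end{equation}
associated with the names of Schiffer and Pompeiu, at the lowest possible value
$\lambda=\lambda_2(\Omega)$, and this is the classical route to the characterization of
the disk in Payne's theorem. Moreover, disks are rigid among the solutions of
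\eqref{schiffer} under small deformations at any of the admissible values of $\lambda$
(cf.\ \cite{Ag93}, \cite{Ko93}).

For general odd $k$ we shall see that equality leads to the problem
\begin{equation} \label{holo}
(\Delta+\lambda)\psi=f, \quad \psi\in H^2_0(\Omega)\backslash\{0\}, \quad
f \text{ holomorphic in } \Omega,
\end{equation}
which is again overdetermined. Its linearization at the disk, for $\lambda=j_{2,1}^2$,
does admit a nontrivial infinitesimal deformation, with normal velocity
$\cos(3\theta)$. However, the linearization also has a cokernel, and there is no free
parameter with which to compensate for it. One would therefore expect this deformation
to be obstructed at higher order.

Our main result is that no such obstruction occurs, so that the answer to the above
question is negative. We construct a real analytic curve $\Omega_t$, $0\leq t<t_0$, of
pairwise non-similar, strictly convex domains with analytic boundaries and
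$\Omega_0=\bbD$, such that
\begin{equation} \label{main}
\Lambda_2(\Omega_t)=\Lambda_3(\Omega_t)=\lambda_4(\Omega_t)=\lambda_5(\Omega_t),
\quad 0\leq t<t_0
\end{equation}
(Theorem \ref{tmain}). We also prove that this list is complete near the disk
(Theorem \ref{tclass}): for each fixed $k$, a domain sufficiently close to $\bbD$ gives
equality in \eqref{payne} only if $k=1$ and it is a disk, or $k=3$ and it is similar to
some $\Omega_t$. We are not aware of an earlier example of a connected planar domain,
other than a disk, with equality in \eqref{payne}. The conjecture \eqref{payne} for even
$k$ is not settled here.

The closest earlier result is the theorem of \cite{LP26}, which we know through the
account in \cite{BL26}. Noncircular solutions of other overdetermined problems for the
Helmholtz equation have been obtained by bifurcation with respect to a parameter, for
instance, on annuli in \cite{EFRS25} and, with the help of conformal maps, in
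\cite{Wh25}. We use conformal maps as well, but the role of the parameter is taken over
by an identity of Rellich type (cf.\ \cite{Re40}), which makes one of the equations a
consequence of the others. The removal of an obstruction by a conserved quantity is a
familiar device, for example, from Lyapunov's center theorem.

In Section \ref{s2} we reduce the case of equality to \eqref{holo}. Section \ref{s3}
transplants \eqref{holo} to the unit disk. Section \ref{s4} describes all solutions of
the transplanted problem near those belonging to a zero of $J_\ell$, $\ell\in\bbN$, and
Section \ref{s5} applies the cases $\ell=1,2$ to Payne's inequality.

We close the introduction with our conventions. Functions are complex-valued, and
$(\,\cdot\,,\,\cdot\,)$ and $\|\cdot\|$ denote the scalar product (conjugate linear in
the first entry) and norm of $L^2$. We identify $\bbR^2$ with $\bbC$, write
$z=x+iy=re^{i\theta}$, $\bbT=\partial\bbD$, $\bbN_0=\bbN\cup\{0\}$, and denote area
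measure by $d^2z$. The Cauchy--Riemann operators are
$\partial=(\partial_x-i\partial_y)/2$ and $\dbar=(\partial_x+i\partial_y)/2$, so that
$\Delta=4\partial\dbar$. Whenever differentiability or analyticity of a map between
Banach spaces is mentioned, these are regarded as real Banach spaces.

\section{Holomorphic Buckling Eigenvalues and the Case of Equality} \label{s2}

In this section $\Omega\subset\bbC$ is an arbitrary nonempty, open, bounded set.
Integration by parts for test functions, followed by a limiting argument, yields
\begin{equation} \label{parts}
\|\nabla v\|^2=4\|\dbar v\|^2, \;\; v\in H^1_0(\Omega), \qquad
\|\Delta\psi\|^2=4\|\nabla\dbar\psi\|^2, \;\; \psi\in H^2_0(\Omega).
\end{equation}

\begin{definition}
A number $\lambda>0$ is called a {\em holomorphic buckling eigenvalue} of $\Omega$ if
\eqref{holo} has a solution $(\psi,f)$.
\end{definition}

The name is justified by the following observation.

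\begin{lemma} \label{lbasic}
Let $(\psi,f)$ solve \eqref{holo}. Then the following assertions hold: \\[1mm]
$(i)$ $\psi$ and $\ol\psi$ are buckling eigenfunctions, and $\dbar\psi$ is a Dirichlet
eigenfunction, all with eigenvalue $\lambda$. \\[1mm]
$(ii)$ If $\Omega$ is connected and $f$ is not constant, then $\psi$ and $\ol\psi$ are
linearly independent.
\end{lemma}
\begin{proof}
For $(i)$ one applies $\Delta$ and $\dbar$ to \eqref{holo} and notes that
$\dbar\psi\neq0$ by \eqref{parts}. If $\ol\psi=c\psi$ for some $c\in\bbC$, then
$\ol f=cf$ is holomorphic together with $f$, which proves $(ii)$.
\end{proof}

The inequality in the next theorem is the result of \cite{LP26}, and the use of
derivatives of buckling eigenfunctions as trial functions goes back to \cite{Pa55}. We
give the complete argument because we need what it says about equality.

\begin{theorem} \label{todd}
Let $k\in\bbN$ be odd. Then $\lambda_{k+1}\leq\Lambda_k$. If equality holds, then
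$\Lambda_k$ is a holomorphic buckling eigenvalue of $\Omega$.
\end{theorem}
\begin{proof}
Put $\lambda=\Lambda_k$ and assume that $\lambda_{k+1}\geq\lambda$. We have to show that
$\lambda_{k+1}=\lambda$ and that \eqref{holo} is solvable. Consider the form
\begin{equation}
q(v,w)=(\nabla v,\nabla w)-\lambda(v,w), \quad v,w\in H^1_0(\Omega),
\end{equation}
and let $E$ be the complex span of linearly independent, real-valued buckling
eigenfunctions $\psi_1,\dots,\psi_k$ belonging to $\Lambda_1,\dots,\Lambda_k$. Then
\begin{equation} \label{onE}
\|\Delta\psi\|^2\leq\lambda\|\nabla\psi\|^2, \quad \psi\in E,
\end{equation}
and hence
\begin{equation}
\|\nabla\psi\|^2=-(\psi,\Delta\psi)<\|\psi\|\,\|\Delta\psi\|
\leq\lambda^{1/2}\|\psi\|\,\|\nabla\psi\|, \quad \psi\in E\backslash\{0\}.
\end{equation}
The first inequality is strict since otherwise the extension of $\psi$ by zero, which
belongs to $H^2(\bbR^2)$, would be an eigenfunction of the Laplacian in $L^2(\bbR^2)$.
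Thus $q$ is negative definite on $E$, and $H^1_0(\Omega)$ is the direct sum of $E$ and
its $q$-orthogonal complement $E'$. Since $\lambda_{k+1}\geq\lambda$, the form $q$ is
not negative definite on any subspace of dimension $k+1$. Therefore $q$ is nonnegative
on $E'$.

The $k\times k$ matrix with entries
\begin{equation}
q\big(\psi_m,\dbar\psi_n\big)=-\int_\Omega(\Delta\psi_m+\lambda\psi_m)\,\dbar\psi_n\,d^2z
\end{equation}
equals minus its transpose, as one sees by approximating $\psi_m,\psi_n$ in
$H^2_0(\Omega)$ by test functions and integrating by parts. As $k$ is odd, this matrix
is singular, so there is $\psi\in E\backslash\{0\}$ with $u:=\dbar\psi\in E'$. By
\eqref{parts} and \eqref{onE} one has $u\neq0$ and
\begin{equation} \label{null}
0\leq4q(u,u)=\|\Delta\psi\|^2-\lambda\|\nabla\psi\|^2\leq0.
\end{equation}
Hence $q$ is nonpositive on the $(k+1)$-dimensional space $E+\bbC u$, and
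$\lambda_{k+1}=\lambda$. The Cauchy--Schwarz inequality on $E'$ shows that
$q(\,\cdot\,,u)$ vanishes on $E'$, and it vanishes on $E$ by construction. Consequently,
$\dbar(\Delta+\lambda)\psi=(\Delta+\lambda)u=0$ in the sense of distributions, that is,
$(\Delta+\lambda)\psi$ is holomorphic.
\end{proof}

\begin{remark}
If $k=1$, or if $\Lambda_{k-1}<\Lambda_k$, then \eqref{null} forces $\psi$ to be a
multiple of the real-valued function $\psi_k$. For connected $\Omega$, Lemma
\ref{lbasic}\,$(ii)$ then reduces \eqref{holo} to \eqref{schiffer}. A nonconstant $f$
can thus appear only at a multiple buckling eigenvalue.
\end{remark}

\section{The Conformal Model} \label{s3}

In this section we rewrite \eqref{holo} as a condition on the Fourier coefficients of
the Neumann trace of a weighted Dirichlet eigenfunction on $\bbD$.

Let $\cX$ be the closed subspace of holomorphic functions in the Sobolev space
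$H^2(\bbD)$, and let $\cX_0=\{g\in\cX\,|\,g(0)=0\}$. Writing
$g(z)=\sum_{p\geq0}c_p(g)z^p$, one has the equivalence of norms
\begin{equation} \label{normX}
\|g\|_{\cX}^2\asymp\sum_{p\geq0}(p+1)^3|c_p(g)|^2.
\end{equation}
We recall that $H^2(\bbD)$ is an algebra which embeds continuously into $C(\ol\bbD)$.
Furthermore, put $\cY=H^5(\bbD)\cap H^1_0(\bbD)$ and
\begin{equation}
a_n(U)=\frac1{2\pi}\int_0^{2\pi}(\partial_rU)(e^{i\theta})\,e^{-in\theta}\,d\theta,
\quad U\in\cY, \; n\in\bbZ.
\end{equation}
Since the Neumann trace is bounded from $\cY$ to $H^{7/2}(\bbT)$,
\begin{equation} \label{trace}
\sum_{n\in\bbZ}(|n|+1)^7|a_n(U)|^2\leq C\|U\|_{\cY}^2.
\end{equation}
As $U$ vanishes on $\bbT$, one also has
\begin{equation} \label{dU}
\partial U=\frac{\partial_rU}{2z} \, \text{ on } \, \bbT, \quad U\in\cY.
\end{equation}

The Dirichlet condition makes the following product one derivative smoother than its
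holomorphic factors. This will prevent a loss of derivatives in Section \ref{s4}.

\begin{lemma} \label{lprod}
There is $C>0$ such that
\begin{equation}
\big\|g\ol hU\big\|_{H^3(\bbD)}\leq C\|g\|_{\cX}\|h\|_{\cX}\|U\|_{H^4(\bbD)},
\quad g,h\in\cX, \; U\in H^4(\bbD)\cap H^1_0(\bbD).
\end{equation}
\end{lemma}
\begin{proof}
One has $g\ol h\in H^2(\bbD)\subset L^\infty(\bbD)$ and $U\in C^2(\ol\bbD)$. This takes
care of all terms in Leibniz's rule in which at most two derivatives fall on $g\ol h$.
The remaining terms are linear combinations of $g'''\ol hU$, $g''\ol{h'}U$,
$g'\ol{h''}U$, and $g\ol{h'''}U$. These are bounded in $L^2(\bbD)$ as claimed, because
$|U(z)|\leq C(1-|z|)\|U\|_{H^4(\bbD)}$ and because every holomorphic $\varphi$ satisfies
\begin{equation}
\|(1-|z|)\varphi'\|_{L^\infty(\bbD)}\leq\|\varphi\|_{L^\infty(\bbD)}, \quad
\|(1-|z|)\varphi'\|_{L^2(\bbD)}\leq\|\varphi\|_{L^2(\bbD)}.
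\end{equation}
The first of these estimates is Cauchy's. The second follows by expansion in a power
series, since $p^2\int_0^1(1-r)^2r^{2p-1}\,dr\leq\int_0^1r^{2p+1}\,dr$ for $p\in\bbN$.
\end{proof}

The domains to be considered are parametrized as follows.

\begin{hypothesis} \label{h1}
Let $g\in\cX_0$ satisfy $\eta:=\|g\|_{L^\infty(\bbD)}<1$. Put $G=1+g$, let $F$ be the
primitive of $G$ with $F(0)=0$, and set $\Omega(g)=F(\bbD)$.
\end{hypothesis}

Under this hypothesis $|F(z)-F(z')-(z-z')|\leq\eta|z-z'|$ on $\ol\bbD$. Thus $F$ is a
bi-Lipschitz conformal map, $\Omega(g)$ is bounded by a regular $C^1$ Jordan curve, and
$(1-\eta)\bbD\subset\Omega(g)\subset(1+\eta)\bbD$. Domain monotonicity and scaling imply
\begin{equation} \label{cont}
\frac{\lambda_k(\Omega(g))}{\lambda_k(\bbD)}, \;
\frac{\Lambda_k(\Omega(g))}{\Lambda_k(\bbD)}\in\big[(1+\eta)^{-2},(1-\eta)^{-2}\big],
\quad k\in\bbN.
\end{equation}
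A function $u\in H^1_0(\Omega(g))$ solves $(\Delta+\lambda)u=0$ if and only if
$U=u\circ F\in H^1_0(\bbD)$ solves
\begin{equation} \label{pde}
\Delta U+\lambda|G|^2U=0 \, \text{ in } \, \bbD.
\end{equation}
For such $U$, elliptic regularity gives first $U\in H^2(\bbD)$, then $U\in H^4(\bbD)$,
and finally, by Lemma \ref{lprod},
\begin{equation} \label{reg}
U\in\cY, \quad \|U\|_{\cY}\leq C\|U\|_{L^2(\bbD)},
\end{equation}
where $C$ depends only on upper bounds for $|\lambda|$ and $\|g\|_{\cX}$.

\begin{theorem} \label{tmodel}
Assume Hypothesis \ref{h1}. Then $\lambda>0$ is a holomorphic buckling eigenvalue of
$\Omega(g)$ if and only if \eqref{pde} has a solution $U\in\cY\backslash\{0\}$ with
\begin{equation} \label{hardy}
a_{-n}(U)=0, \quad n\in\bbN_0.
\end{equation}
Given such a $U$, problem \eqref{holo} has a solution $(\psi,f)$ with
\begin{equation} \label{source}
f(F(z))=-\frac{\lambda}{2G(z)}\sum_{n\geq1}a_n(U)z^{n-1}, \quad z\in\bbD.
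\end{equation}
\end{theorem}
\begin{proof}
Write $\Omega=\Omega(g)$. Suppose that $(\psi,f)$ solves \eqref{holo} and put
$U=(\dbar\psi)\circ F$. By Lemma \ref{lbasic} and \eqref{reg}, $U\in\cY\backslash\{0\}$
solves \eqref{pde}. For $n\in\bbN_0$, Green's identity and a change of variables give
\begin{equation}
2\pi a_{-n}(U)=\int_{\bbD}z^n\Delta U\,d^2z
=-\lambda\int_\Omega\big(F^{-1}\big)^n\,\dbar\psi\,d^2z=0,
\end{equation}
since $(F^{-1})^n$ is bounded and holomorphic, and $\psi\in H^1_0(\Omega)$.

Conversely, let $U\in\cY\backslash\{0\}$ satisfy \eqref{pde} and \eqref{hardy}. By
\eqref{trace} and \eqref{dU}, the function $B(z)=\frac12\sum_{n\geq1}a_n(U)z^{n-1}$
belongs to $\cX$ and coincides with $\partial U$ on $\bbT$. Hence
$(\partial U-B)/G\in H^1_0(\bbD)$. With $u=U\circ F^{-1}$ and $f$ as in \eqref{source},
this says that
\begin{equation}
\psi:=\partial u+\lambda^{-1}f\in H^1_0(\Omega).
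\end{equation}
Since $(\Delta+\lambda)u=0$ and $f$ is holomorphic, one obtains
\begin{equation}
(\Delta+\lambda)\psi=f, \quad \dbar\psi=-(\lambda/4)u\in H^1_0(\Omega)\backslash\{0\}.
\end{equation}
The extension $\widetilde\psi$ of $\psi$ by zero therefore satisfies
$\widetilde\psi,\dbar\widetilde\psi\in H^1(\bbR^2)$, and the Fourier transform shows that
$\widetilde\psi\in H^2(\bbR^2)$. As $\Omega$ is a Lipschitz domain, this implies
$\psi\in H^2_0(\Omega)$ (see \cite[Theorems~3.29 and 3.33]{Mc00}).
\end{proof}

\section{A Conservation Law and the Local Solution Manifold} \label{s4}

In this section we solve \eqref{pde} and \eqref{hardy} for $\lambda$, $g$, and $U$ near
$g=0$. The conditions \eqref{hardy} are not independent of each other, owing to the
following identity. It is essential that no complex conjugation appears in it.

\begin{lemma} \label{lcons}
Assume Hypothesis \ref{h1} and let $U\in\cY$ solve \eqref{pde}. Then
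\begin{equation} \label{cons}
\int_0^{2\pi}\frac{(\partial_rU)(z)^2}{zG(z)}\,d\theta=0, \quad z=e^{i\theta}.
\end{equation}
\end{lemma}
\begin{proof}
Since $\dbar G=0$ and $\partial\ol G=0$, equation \eqref{pde} yields
\begin{equation}
\dbar\big(G^{-1}(\partial U)^2\big)=-\frac\lambda2\,\ol G\,U\,\partial U
=-\frac\lambda4\,\partial\big(\ol GU^2\big) \, \text{ in } \, \bbD.
\end{equation}
Integrate over $\{|z|<r\}$, apply Stokes' theorem, and let $r\uparrow1$. As $U$ vanishes
on $\bbT$, the result is $\oint_{\bbT}G^{-1}(\partial U)^2\,dz=0$. By \eqref{dU} and
$dz=iz\,d\theta$ this is \eqref{cons}.
\end{proof}

We now fix the solution on the disk which is to be perturbed.

\begin{hypothesis} \label{h2}
Let $\ell\in\bbN$ and let $j$ be a positive zero of $J_\ell$. Put
\begin{equation}
P=\{1,\dots,\ell-1\}\cup\{2\ell-1\}, \quad I=\bbN_0\backslash\{\ell-1\},
\end{equation}
and $W_n(z)=J_n(jr)e^{in\theta}$ for $n\in\bbN_0$.
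\end{hypothesis}

By Siegel's theorem, Bessel functions of distinct nonnegative integer orders have no
common positive zero (see \cite[Sect.~15.28]{Wa44}). Thus
\begin{equation} \label{siegel}
J_n(j)\neq0, \quad n\in\bbN_0\backslash\{\ell\},
\end{equation}
and the Dirichlet eigenspace of $\bbD$ at $j^2$ is
$\cE=\operatorname{span}\{W_\ell,\ol{W_\ell}\}$. The only nonzero coefficient
$a_n(W_\ell)$ is
\begin{equation}
\alpha:=a_\ell(W_\ell)=-jJ_{\ell+1}(j)\in\bbR\backslash\{0\}.
\end{equation}
In particular, $(\lambda,g,U)=(j^2,0,W_\ell)$ solves \eqref{pde} and \eqref{hardy}.

\begin{theorem} \label{tman}
Assume Hypothesis \ref{h2}. There exist $\varepsilon>0$, a neighborhood $\cN$ of
$(j^2,0,W_\ell)$ in $\bbC\times\cX_0\times\cY$, and a real analytic map
\begin{equation}
\big\{\tau=(\tau_p)_{p\in P}\in\bbC^P\,\big|\,|\tau|<\varepsilon\big\}\ni\tau\mapsto
(\lambda(\tau),g_\tau,U_\tau)\in\cN
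\end{equation}
with the following properties $(i)$--$(iii)$: \\[1mm]
$(i)$ $\lambda(\tau)>0$, the function $g_\tau$ satisfies Hypothesis \ref{h1}, and
$(\lambda,g,U)=(\lambda(\tau),g_\tau,U_\tau)$ satisfies \eqref{pde}, \eqref{hardy}, and
\begin{equation} \label{normal}
a_\ell(U)=\alpha, \quad c_p(g)=\tau_p, \;\; p\in P.
\end{equation}
$(ii)$ For $|\tau|<\varepsilon$ there is no other solution of \eqref{pde},
\eqref{hardy}, and \eqref{normal} in $\cN$. \\[1mm]
$(iii)$ As $\tau\to0$ one has $U_\tau\to W_\ell$ in $\cY$, and
\begin{equation} \label{expand}
\lambda(\tau)=j^2+O\big(|\tau|^2\big), \quad
g_\tau=\sum_{p\in P}\tau_pz^p+O\big(|\tau|^2\big) \, \text{ in } \, \cX.
\end{equation}
\end{theorem}

The plan of the proof is to omit the condition with $n=\ell-1$ from \eqref{hardy}, to
solve the remaining equations, and then to recover the omitted one from Lemma
\ref{lcons}. Let $\cZ$ be the Hilbert space of sequences $b=(b_n)_{n\in I}$ with
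$\sum_{n\in I}(n+1)^7|b_n|^2<\infty$, and define
\begin{align}
\begin{split}
&\Phi\colon\bbC\times\cX_0\times\cY\to H^3(\bbD)\times\cZ\times\bbC\times\bbC^P, \\
&\Phi(\lambda,g,U)=\big(\Delta U+\lambda|1+g|^2U,\;(a_{-n}(U))_{n\in I},\;a_\ell(U),\;
(c_p(g))_{p\in P}\big).
\end{split}
\end{align}
By Lemma \ref{lprod} and \eqref{trace}, $\Phi$ is a continuous real polynomial map, and
hence real analytic. Its derivative at $(j^2,0,W_\ell)$ is
\begin{align} \label{lin}
\begin{split}
&L(\mu,g,V)=\big(\phi,\;(a_{-n}(V))_{n\in I},\;a_\ell(V),\;(c_p(g))_{p\in P}\big), \\
&\phi=(\Delta+j^2)V+\mu W_\ell+j^2(g+\ol g)W_\ell.
\end{split}
\end{align}

\begin{lemma} \label{llin}
Assume Hypothesis \ref{h2}. Then $L$ is an isomorphism. The solution of
$L(\mu,g,V)=(0,0,0,\tau)$ satisfies $\mu=0$ and $g=\sum_{p\in P}\tau_pz^p$.
\end{lemma}
\begin{proof}
We begin with three identities. Green's identity gives
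\begin{equation} \label{id1}
\frac1{2\pi}\int_{\bbD}W_n\,(\Delta+j^2)V\,d^2z=J_n(j)\,a_{-n}(V),
\quad V\in\cY, \; n\in\bbN_0.
\end{equation}
Next, $(s^{n+1}J_{n+1})'=s^{n+1}J_n$ and $(s^{-n}J_n)'=-s^{-n}J_{n+1}$ imply
\begin{equation}
\frac{d}{ds}\Big[s^{\ell+n+2}\big(J_\ell J_n+J_{\ell+1}J_{n+1}\big)(s)\Big]
=2(\ell+n+1)s^{\ell+n+1}(J_\ell J_n)(s).
\end{equation}
Integrating in polar coordinates, one thus finds for $g\in\cX_0$ and $n\in\bbN_0$,
\begin{equation} \label{id2}
\frac{j^2}{2\pi}\int_{\bbD}W_n\,(g+\ol g)W_\ell\,d^2z=\beta_n\,\ol{c_{\ell+n}(g)},
\quad \beta_n=\frac{j^2J_{\ell+1}(j)J_{n+1}(j)}{2(\ell+n+1)}.
\end{equation}
By \eqref{siegel}, $\beta_n\neq0$ precisely for $n\in I$. Finally, since $g(0)=0$ and
$|W_\ell|$ is radial, the function $\phi$ in \eqref{lin} satisfies
\begin{equation} \label{id3}
(W_\ell,\phi)=\mu\|W_\ell\|^2.
\end{equation}
One also notes that $\bbN$ is the disjoint union of $P$ and $\{\ell+n\,|\,n\in I\}$.

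Suppose that $L(\mu,g,V)=(0,0,0,\tau)$. Then $\mu=0$ by \eqref{id3}, and
$c_{\ell+n}(g)=0$ for $n\in I$ by \eqref{id1} and \eqref{id2}. This proves the second
assertion. If also $\tau=0$, then $g=0$, so $V\in\cE$. Since
$a_\ell(V)=a_{-\ell}(V)=0$, it follows that $V=0$. Hence $L$ is injective.

To prove surjectivity, let $(\phi,b,a,\tau)$ be given. The operator $\Delta+j^2$ maps
$\cY$ onto the set of functions in $H^3(\bbD)$ which are orthogonal to $\cE$. After
subtracting a suitable $L(0,0,V)$ we may therefore assume that $\phi\in\cE$. Define
$\mu$ by \eqref{id3}, and define $g$ by $c_0(g)=0$, $c_p(g)=\tau_p$ for $p\in P$, and
\begin{equation} \label{defg}
\beta_n\,\ol{c_{\ell+n}(g)}=\frac1{2\pi}\int_{\bbD}W_n\,\phi\,d^2z-J_n(j)\,b_n,
\quad n\in I.
\end{equation}
The integral in \eqref{defg} vanishes for $n\neq\ell$. Since
$J_n(j)\sim(j/2)^n/n!$ as $n\to\infty$, one has $J_n(j)/\beta_n=O(n^2)$. Thus
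$|c_{\ell+n}(g)|\leq C(n+1)^2|b_n|$ for $n>\ell$, and $g\in\cX_0$ by \eqref{normX}. By
Lemma \ref{lprod}, the function
\begin{equation}
\phi_1=\phi-\mu W_\ell-j^2(g+\ol g)W_\ell
\end{equation}
belongs to $H^3(\bbD)$. It is orthogonal to $W_\ell$ by the choice of $\mu$, and
\eqref{id2} and \eqref{defg} show that
\begin{equation} \label{phi1}
\frac1{2\pi}\int_{\bbD}W_n\,\phi_1\,d^2z=J_n(j)\,b_n, \quad n\in I.
\end{equation}
The case $n=\ell$ of \eqref{phi1} says that $\phi_1$ is orthogonal to $\ol{W_\ell}$ as
well. Hence $(\Delta+j^2)V=\phi_1$ for some $V\in\cY$. By \eqref{id1}, \eqref{phi1}, and
\eqref{siegel}, $a_{-n}(V)=b_n$ for $n\in I\backslash\{\ell\}$. Adding an element of
$\cE$ to $V$, which changes only $a_{\pm\ell}(V)$, one achieves $a_{-\ell}(V)=b_\ell$
and $a_\ell(V)=a$. Thus $L$ is bijective, and its inverse is bounded by the open mapping
theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tman}]
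By Lemma \ref{llin} and the analytic inverse function theorem (see
\cite[Sect.~4.5]{BT03}), $\Phi$ maps a neighborhood $\cN$ of $(j^2,0,W_\ell)$
bijectively onto a neighborhood of $(0,0,\alpha,0)$, with a real analytic inverse. For
small $\tau$ put
\begin{equation}
(\lambda(\tau),g_\tau,U_\tau)=\Phi^{-1}(0,0,\alpha,\tau).
\end{equation}
Then \eqref{pde}, \eqref{normal}, and $(ii)$ hold by construction, and $(iii)$ follows
from Lemma \ref{llin}. In particular, $g_\tau$ satisfies Hypothesis \ref{h1} for small
$\tau$. Since $U_\tau\neq0$ and
$\|\nabla U_\tau\|^2=\lambda(\tau)\|(1+g_\tau)U_\tau\|^2$, one has $\lambda(\tau)>0$.

It remains to prove that $\gamma(\tau):=a_{1-\ell}(U_\tau)$ vanishes. All other
conditions in \eqref{hardy} being satisfied, one has
\begin{equation}
\partial_rU_\tau=A_\tau(z)+\gamma(\tau)z^{1-\ell} \, \text{ on } \, \bbT, \quad
A_\tau(z)=\sum_{n\geq1}a_n(U_\tau)z^n.
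\end{equation}
The function $A_\tau^2/(z(1+g_\tau))$ is holomorphic in $\bbD$, continuous on $\ol\bbD$,
and zero at the origin, so its mean value over $\bbT$ is zero. Therefore \eqref{cons}
reduces to
\begin{equation} \label{factor}
\gamma(\tau)\int_0^{2\pi}
\frac{2A_\tau(z)+\gamma(\tau)z^{1-\ell}}{z^\ell\,(1+g_\tau(z))}\,d\theta=0,
\quad z=e^{i\theta}.
\end{equation}
As $\tau\to0$, one has $\gamma(\tau)\to0$, and $A_\tau\to\alpha z^\ell$ and $g_\tau\to0$
uniformly on $\bbT$. The integral in \eqref{factor} thus tends to $4\pi\alpha\neq0$, and
$\gamma(\tau)=0$ for all sufficiently small $\tau$.
\end{proof}

The uniqueness in Theorem \ref{tman} yields the symmetry and the regularity of the
domains obtained.

\begin{corollary} \label{csym}
Assume Hypothesis \ref{h2} and put $R_s\tau=(e^{ips}\tau_p)_{p\in P}$ for $s\in\bbR$.
If $\varepsilon$ is sufficiently small and $|\tau|<\varepsilon$, then
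\begin{equation} \label{equiv}
g_{R_s\tau}(z)=g_\tau(e^{is}z), \quad g_{\ol\tau}(z)=\ol{g_\tau(\ol z)},
\quad s\in\bbR, \; z\in\ol\bbD,
\end{equation}
and $\Omega(g_\tau)$ is convex, with a real analytic boundary of positive curvature.
\end{corollary}
\begin{proof}
The substitutions
\begin{equation}
(g(z),U(z))\mapsto\big(g(e^{is}z),e^{-i\ell s}U(e^{is}z)\big), \quad
(g(z),U(z))\mapsto\big(\ol{g(\ol z)},\ol{U(\ol z)}\big)
\end{equation}
are uniformly bounded on $\cX_0\times\cY$ and fix $(0,W_\ell)$. For real $\lambda$ they
preserve \eqref{pde} and \eqref{hardy}, and they replace $\tau$ in \eqref{normal} by
$R_s\tau$ and $\ol\tau$, respectively. For small $\tau$ the transformed solutions lie in
$\cN$, so Theorem \ref{tman}\,$(ii)$ gives \eqref{equiv}.

Evaluation at $z=1$ is bounded on $\cX$, and hence
$s\mapsto g_\tau(e^{is})=g_{R_s\tau}(1)$ is real analytic. Thus $g_\tau$ extends
holomorphically to a neighborhood of $\ol\bbD$, and $\partial\Omega(g_\tau)$ is a real
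analytic curve. Differentiating the first identity in \eqref{equiv} at $s=0$ shows that
$\|zg_\tau'\|_{L^\infty(\bbD)}=O(|\tau|)$. For small $\tau$ the curvature
\begin{equation}
\frac1{|1+g_\tau(z)|}\operatorname{Re}\bigg(1+\frac{zg_\tau'(z)}{1+g_\tau(z)}\bigg),
\quad z\in\bbT,
\end{equation}
of the Jordan curve $\partial\Omega(g_\tau)$ is therefore positive.
\end{proof}

\begin{remark}
Extending $\psi$ in \eqref{holo} by zero and taking Fourier transforms, one obtains
\begin{equation}
\int_\Omega f(x+iy)\,e^{-i(x\xi_1+y\xi_2)}\,dx\,dy=0, \quad \xi\in\bbR^2, \;
|\xi|^2=\lambda,
\end{equation}
and $f\neq0$. For constant $f$ this is the condition that occurs in the Pompeiu problem.
Theorems \ref{tmodel} and \ref{tman} show that the local rigidity of the disk in that
problem is lost, at every positive zero of every $J_\ell$ with $\ell\geq2$, once
holomorphic weights are admitted.
\end{remark}

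\section{Equality in Payne's Inequality on Domains Close to the Disk} \label{s5}

In this section we apply the results of Sections \ref{s2}--\ref{s4} to \eqref{payne}.
The five smallest of the numbers $j_{m,n}$, $m\in\bbN_0$, $n\in\bbN$, are
\begin{equation}
j_{0,1}\approx2.405, \;\; j_{1,1}\approx3.832, \;\; j_{2,1}\approx5.136, \;\;
j_{0,2}\approx5.520, \;\; j_{3,1}\approx6.380.
\end{equation}
Consequently, the eigenvalues of $\bbD$ satisfy
\begin{equation} \label{order}
\lambda_3<\lambda_4=\lambda_5=j_{2,1}^2<\lambda_6, \quad
\Lambda_1<\Lambda_2=\Lambda_3=j_{2,1}^2<\Lambda_4=j_{3,1}^2.
\end{equation}
For $\ell=2$ and $j=j_{2,1}$ one has $P=\{1,3\}$, and we define
\begin{equation}
\Omega_t=\Omega\big(g_{(0,t)}\big), \quad 0\leq t<\varepsilon.
\end{equation}
By \eqref{expand}, $\Omega_t$ is the image of $\bbD$ under a conformal map of the form
\begin{equation}
F_t(z)=z+\tfrac14tz^4+O\big(t^2\big),
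\end{equation}
which depends real analytically on $t$.

\begin{theorem} \label{tmain}
There is $t_0>0$ such that the following assertions $(i)$--$(iii)$ hold for
$0\leq t<t_0$: \\[1mm]
$(i)$ $\Omega_t$ is convex, has a real analytic boundary of positive curvature, and is
invariant under the symmetry group of an equilateral triangle. \\[1mm]
$(ii)$ The domains $\Omega_t$ are pairwise non-similar. In particular, $\Omega_t$ is a
disk only for $t=0$. \\[1mm]
$(iii)$ $\Lambda_2(\Omega_t)=\Lambda_3(\Omega_t)=\lambda_4(\Omega_t)=\lambda_5(\Omega_t)$.
\end{theorem}
\begin{proof}
Throughout the proof $\tau=(0,t)$. \\[1mm]
$(i)$ Since $R_{2\pi/3}\tau=\tau=\ol\tau$, it follows from \eqref{equiv} that $F_t$
commutes with the rotation by $2\pi/3$ and with complex conjugation. The other
assertions are contained in Corollary \ref{csym}. \\[1mm]
$(ii)$ Suppose that a similarity maps $\Omega_t$ onto $\Omega_{t'}$. By $(i)$, both
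domains have their centroid at the origin and are symmetric about the real axis, so we
may assume that the similarity is the multiplication by some $c\in\bbC\backslash\{0\}$.
By the Schwarz lemma, $cF_t(z)=F_{t'}(e^{is}z)$ for some $s\in\bbR$. The coefficients of
$z$ and $z^4$ in $F_t$ are exactly $1$ and $t/4$, by \eqref{normal}. Hence $c=e^{is}$
and $t=e^{3is}t'$, so that $t=t'$. \\[1mm]
$(iii)$ The functions $U_\tau$ and $\ol{U_\tau}$ solve \eqref{pde}. They are linearly
independent, since $a_2(U_\tau)=\alpha\neq0$ while
$a_2(\ol{U_\tau})=\ol{a_{-2}(U_\tau)}=0$. Thus $\lambda(\tau)$ is a Dirichlet eigenvalue
of $\Omega_t$ of multiplicity at least two.

By Theorem \ref{tmodel}, problem \eqref{holo} on $\Omega_t$ with $\lambda=\lambda(\tau)$
has a solution $(\psi,f)$ satisfying \eqref{source}. As $t\to0$, the function
$f\circ F_t$ converges uniformly on $\bbD$ to $-j^2\alpha z/2$, so $f$ is not constant
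for small $t$. By Lemma \ref{lbasic}, $\lambda(\tau)$ is then also a buckling eigenvalue
of $\Omega_t$ of multiplicity at least two.

Finally, $\lambda(\tau)\to j_{2,1}^2$ as $t\to0$. By \eqref{cont} and \eqref{order}, for
small $t$,
\begin{equation}
\lambda_3(\Omega_t)<\lambda(\tau)<\lambda_6(\Omega_t), \quad
\Lambda_1(\Omega_t)<\lambda(\tau)<\Lambda_4(\Omega_t).
\end{equation}
Hence all four eigenvalues in $(iii)$ are equal to $\lambda(\tau)$.
\end{proof}

Together with Theorem \ref{todd} this has the following consequence.

\begin{corollary}
The minimum of $\Lambda_3/\lambda_4$ over all nonempty, open, bounded subsets of
$\bbR^2$ equals $1$. It is attained on uncountably many pairwise non-similar, strictly
convex domains with real analytic boundaries.
\end{corollary}

We turn to the converse. Recall that, up to a similarity, every bounded, simply
connected domain is of the form $F(\bbD)$ with $F$ conformal, $F(0)=0$, and $F'(0)=1$.
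We measure its distance from the disk by the norm of $g=F'-1$ in $\cX$.

\begin{theorem} \label{tclass}
For every $k\in\bbN$ there is $\delta_k>0$ with the following property. If $g\in\cX_0$,
$\|g\|_{\cX}<\delta_k$, and $\lambda_{k+1}(\Omega(g))=\Lambda_k(\Omega(g))$, then one of
the following alternatives holds: \\[1mm]
$(i)$ $k=1$ and $\Omega(g)$ is a disk. \\[1mm]
$(ii)$ $k=3$ and $\Omega(g)$ is similar to $\Omega_t$ for some $t\in[0,t_0)$.
\end{theorem}
\begin{proof}
First let $k\notin\{1,3\}$. By \eqref{cont} it suffices to show that
$\lambda_{k+1}(\bbD)<\Lambda_k(\bbD)$. For $k=2$ this is contained in \eqref{order}. For
$k\geq4$, put $s=\Lambda_k(\bbD)^{1/2}\geq j_{3,1}$ and let $Z_m$ be the number of zeros
of $J_m$ in $(0,s)$. The numbers of Dirichlet and of buckling eigenvalues of $\bbD$
below $s^2$ are
\begin{equation}
Z_0+2\sum_{m\geq1}Z_m \, \text{ and } \, Z_1+2\sum_{m\geq2}Z_m,
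\end{equation}
respectively. The second number is at least $k-2$, since by Siegel's theorem the
buckling eigenvalues of $\bbD$ have multiplicity at most two. The first exceeds it by
$Z_0+Z_1\geq3$. Hence $\lambda_{k+1}(\bbD)<s^2$.

Now let $k=2\ell-1$ with $\ell\in\{1,2\}$, and put $j=j_{\ell,1}$. It suffices to
consider a sequence $g^{(m)}\to0$ in $\cX_0$ of functions for which equality holds, and
to prove the assertion for all large $m$.

We first arrange that $c_1(g^{(m)})=0$. For $g$ as in Hypothesis \ref{h1}, let
$w\in\bbD$ be a maximum point of $(1-|w|^2)|1+g(w)|$. Comparison with the value at the
origin gives $|w|^2\leq\eta$, and the vanishing of the gradient gives
$(1-|w|^2)g'(w)=2\ol w\,(1+g(w))$. Put $M(z)=(z+w)/(1+\ol wz)$ and
\begin{equation}
\widetilde g(z)=\frac{(F\circ M)'(z)}{(F\circ M)'(0)}-1
=\frac{1+g(M(z))}{(1+g(w))(1+\ol wz)^2}-1.
\end{equation}
Then $\widetilde g(0)=\widetilde g'(0)=0$. Composition with $M$ is bounded on $\cX$,
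uniformly for $|w|\leq1/2$, so $\widetilde g\to0$ in $\cX$ as $g\to0$ in $\cX$. For small
$g$ the domain $\Omega(\widetilde g)$ is thus defined, and it is similar to $\Omega(g)$.
We may therefore assume that $c_1(g^{(m)})=0$.

Put $\lambda^{(m)}=\Lambda_k(\Omega(g^{(m)}))$, so that $\lambda^{(m)}\to j^2$ by
\eqref{disk} and \eqref{cont}. Theorems \ref{todd} and \ref{tmodel} provide
$U^{(m)}\in\cY$ with $\|U^{(m)}\|_{L^2(\bbD)}=1$ such that
$(\lambda^{(m)},g^{(m)},U^{(m)})$ satisfies \eqref{pde} and \eqref{hardy}. By
\eqref{reg} the sequence $U^{(m)}$ is bounded in $\cY$, so each of its subsequences has
a further subsequence which converges in $H^4(\bbD)$. By \eqref{pde}, Lemma \ref{lprod},
and elliptic regularity, this subsequence converges in $\cY$. Its limit $U$ belongs to
$\cE\backslash\{0\}$ and satisfies $a_{-\ell}(U)=0$, so it is a nonzero multiple of
$W_\ell$. It follows that $a_\ell(U^{(m)})\neq0$ for large $m$, and that
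\begin{equation}
\frac{\alpha}{a_\ell(U^{(m)})}\,U^{(m)}\to W_\ell \, \text{ in } \, \cY.
\end{equation}
By Theorem \ref{tman}\,$(ii)$, for large $m$ one has $g^{(m)}=g_\tau$ with
$\tau=(c_p(g^{(m)}))_{p\in P}$. If $\ell=1$, then $\tau=0$, and hence $g^{(m)}=0$. If
$\ell=2$, then $\tau=(0,\tau_3)$ with $|\tau_3|<t_0$ for large $m$, and by \eqref{equiv}
the domain $\Omega(g^{(m)})$ is a rotation of $\Omega_{|\tau_3|}$.
\end{proof}

The classification in Theorem \ref{tclass} is local, and $\delta_k$ depends on $k$. We
do not know how far the curve $\Omega_t$ can be continued, nor whether a connected planar
domain can give equality in \eqref{payne} for some $k\notin\{1,3\}$.

\begin{thebibliography}{99}

\bibitem{Ag93} M.~L.~Agranovsky, {\it On the stability of the spectrum in the Pompeiu
problem}, J. Math. Anal. Appl. {\bf 178}, 269--279 (1993).

\bibitem{BT03} B.~Buffoni and J.~Toland, {\it Analytic Theory of Global Bifurcation},
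Princeton University Press, Princeton, 2003.

\bibitem{BL26} D.~Buoso and V.~Lotoreichik, {\it A note on the failure of Payne's
inequality on manifolds with boundary}, arXiv:2610.20097.

\bibitem{EFRS25} A.~Enciso, A.~J.~Fern\'andez, D.~Ruiz, and P.~Sicbaldi, {\it A
Schiffer-type problem for annuli with applications to stationary planar Euler flows},
Duke Math. J. {\bf 174} (2025).

\bibitem{Fr04} L.~Friedlander, {\it Remarks on the membrane and buckling eigenvalues for
planar domains}, Mosc. Math. J. {\bf 4}, 369--375 (2004).

\bibitem{Ko93} T.~Kobayashi, {\it Perturbation of domains in the Pompeiu problem}, Comm.
Anal. Geom. {\bf 1}, 515--541 (1993).

\bibitem{LP26} M.~Levitin and I.~Polterovich, manuscript, as described in
\cite[Sect.~1]{BL26}.

\bibitem{Mc00} W.~McLean, {\it Strongly Elliptic Systems and Boundary Integral
Equations}, Cambridge University Press, Cambridge, 2000.

\bibitem{Pa55} L.~E.~Payne, {\it Inequalities for eigenvalues of membranes and plates},
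J. Rational Mech. Anal. {\bf 4}, 517--529 (1955).

\bibitem{Re40} F.~Rellich, {\it Darstellung der Eigenwerte von $\Delta u+\lambda u=0$
durch ein Randintegral}, Math. Z. {\bf 46}, 635--636 (1940).

\bibitem{Wa44} G.~N.~Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd
ed., Cambridge University Press, Cambridge, 1944.

\bibitem{Wh25} M.~H.~Wheeler, {\it Non-symmetric solutions to an overdetermined problem
for the Helmholtz equation in the plane}, preprint, 2025.

\end{thebibliography}

\end{document}
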